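\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Vv}{{\cal V}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Sig}{{\rm Sig}}
\newcommand{\Rea}{{\rm Re}}

\title{Min-max argument for the odd spectral localizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-1.2cm}

\begin{abstract}
By a theorem of Loring and Schulz-Baldes, the finite volume spectral localizer of an odd
index pairing has a spectral gap, and its half-signature equals the index. In this note both
facts are deduced from one quadratic form estimate on a trial space, which is obtained by
tapering the kernel of a Toeplitz operator. Neither homotopies nor spectral flow nor
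$K$-theory are used. \hfill MSC2020: 19K56, 47A53
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the theorem}
\label{sec-statement}

Loring and Schulz-Baldes showed that an odd index pairing is half the signature of a finite
matrix, the spectral localizer. They first did so for lattice models by $K$-theory \cite{LS1},
and then in general by spectral flow \cite{LS2}, see also \cite[Chapter~10]{DSW}. The latter
proof has two stages. The square of the localizer is bounded below along a path, which yields
the gap and shows that the signature does not depend on the parameters. Then the index is
written as a spectral flow, carried through several homotopies, and decoupled from the exterior
of a large volume. More recently, Li and Mesland gave an $E$-theoretic proof for unitaries
\cite{LM}. Berkolaiko, Shapiro and White found an elementary version of the spectral flow
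argument for lattice models in dimensions one and two \cite{BSW}. Van den Dungen obtained the
spectral flow expression from a Kasparov product, keeping the gap estimate and the decoupling
\cite{vdD}.

The purpose of this note is to replace both stages by a dimension count. If the localizer has
size $2N$, an explicit trial space shows that at least $N+\Ind$ of its eigenvalues lie above
the claimed gap. By symmetry, at least $N-\Ind$ lie below it. As this accounts for all
eigenvalues, the gap and the signature are obtained together. The argument takes place at the
given values of the parameters, and it involves neither the infinite volume localizer nor a
polar decomposition. The textbook facts that it relies on are listed in the appendix.

\vspace{.1cm}

The setting is that of \cite{LS2}. Let $A$ be a bounded invertible operator on a separable
Hilbert space $\Hh$. A selfadjoint operator $D$ with compact resolvent is said to specify an odd
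Fredholm module for $A$ if $A$ preserves its domain and $[D,A]$ extends to a bounded operator.
With $\Pi=\chi(D>0)$, the Toeplitz operator
$$
T\;=\;\Pi A\Pi+(\one-\Pi)
$$
is then Fredholm (see the appendix), and the index pairing is
$\Ind(T)=\dim\Ker(T)-\dim\Ker(T^*)$. For $\rho>0$, the space $\Hh_\rho=\Ran\,\chi(|D|\leq\rho)$
has finite dimension $N$. Denote by $A_\rho$ and $D_\rho$ the compressions of $A$ and $D$ to
$\Hh_\rho$. For $\kappa>0$, the finite volume spectral localizer is the selfadjoint matrix
$$
L_{\kappa,\rho}
\;=\;
\begin{pmatrix} \kappa\,D_\rho & A_\rho \\ A_\rho^* & -\kappa\,D_\rho \end{pmatrix}
$$
on $\Hh_\rho\oplus\Hh_\rho$. Its signature is the number of positive eigenvalues minus the
number of negative ones. Eigenvalues are always counted with multiplicity.

\vspace{.3cm}

\noindent {\bf Theorem}
{\sl Suppose that $D$ specifies an odd Fredholm module for $A$, and put $g=\|A^{-1}\|^{-1}$.
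Let $\kappa>0$ and $\rho>0$ satisfy
\begin{equation}
\label{eq-cond}
\kappa\,\|[D,A]\|\;\leq\;\frac{g^2}{10}
\;,
\qquad
\rho\;\geq\;\frac{2\,g}{\kappa}
\;.
\end{equation}
Then $N+\Ind(T)$ eigenvalues of $L_{\kappa,\rho}$ are larger than $\frac{g}{2}$, and the
remaining $N-\Ind(T)$ are smaller than $-\frac{g}{2}$. Consequently,
\begin{equation}
\label{eq-main}
(L_{\kappa,\rho})^2\;\geq\;\frac{g^2}{4}\,\one
\;,
\qquad
\Ind(T)\;=\;\frac{1}{2}\,\Sig(L_{\kappa,\rho})
\;.
\end{equation}
}

\vspace{.1cm}

In \cite{LS2} the conclusions \eqref{eq-main} are proved for invertible $D$ under the conditions
$$
\kappa\;\leq\;\frac{g^3}{12\,\|A\|\,\|[D,A]\|}
\;,
\qquad
\rho\;>\;\frac{2\,g}{\kappa}
\;.
$$
These imply \eqref{eq-cond} because $g\leq\|A\|$, so that result is recovered in full. That $D$
need not be invertible was observed in \cite{vdD}. The absence of $\|A\|$ from \eqref{eq-cond}
is a by-product of the proof for which no priority is claimed: conditions in terms of relative
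norms are given in \cite{CS}, and unbounded Hamiltonians are studied in \cite{SB}.

\vspace{.2cm}

The trial space is built from
\begin{equation}
\label{eq-V}
\Vv
\;=\;
\big\{\phi\in\Hh\;:\;\chi(D<-\rho)\,\phi=0\;\mbox{ and }\;\chi(D>\rho)\,A\phi=0\big\}
\;.
\end{equation}
This is the kernel of a Fredholm operator of index $N+\Ind(T)$. The off-diagonal part of the
localizer is positive on pairs $(A\phi,\phi)$. For $\phi\in\Vv$, the first entry of such a pair
can leave $\Hh_\rho$ only towards negative spectrum of $D$, and the second only towards positive
spectrum. Hence each entry has to be tapered on one side only, and on that side the
corresponding diagonal entry of the localizer is negative anyhow.

Some of the ingredients are borrowed. Tapering by functions of $D$, with commutators controlled
by Fourier transform, is taken from \cite{LS1,LS2}. The shape of the tapered pairs imitates the
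range of the $2\times 2$ projection that the suspension isomorphism of $K$-theory attaches to a
unitary; related quasi-projections are used in \cite{LM}. Reading the index off intersections
of subspaces is standard for Fredholm pairs, which also appear in \cite{BSW,SB}.

\vspace{.3cm}

\noindent {\bf Example:} On $\ell^2(\ZM)$ let $D|n\rangle=(n+\frac12)|n\rangle$ and
$A|n\rangle=|n+1\rangle$. Then $T$ acts on $\Ran(\Pi)$ as the unilateral shift, so $\Ind(T)=-1$.
The space $\Hh_\rho$ is spanned by $N$ consecutive sites, and $\Vv$ by all of them except the
rightmost one. If $A$ is replaced by $A^*$ in \eqref{eq-V}, one site is gained instead of lost.
Under \eqref{eq-cond}, these two spaces account for the $N-1$ positive and the $N+1$ negative
eigenvalues of $L_{\kappa,\rho}$.
\hfill $\diamond$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of the tapering estimates}
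\label{sec-taper}

The two one-sided tapering functions $F,G:\RM\to[0,1]$ are
$$
G(x)
\;=\;
\begin{cases}
1\;, & x\leq 0\;,\\
1-\frac12\,x^2\;, & 0\leq x\leq 1\;,\\
\frac12\,(2-x)^2\;, & 1\leq x\leq 2\;,\\
0\;, & x\geq 2\;,
\end{cases}
\qquad\qquad
F(x)\;=\;G(-x)
\;.
$$

\noindent {\bf Lemma}
{\sl Both $\|[F(D),A]\|$ and $\|[G(D),A]\|$ are at most $\|[D,A]\|$. Moreover, for all
$x\in\RM$,
\begin{align}
x\,F(x)^2+2\,F(x)\,G(x) & \;\geq\;\tfrac74\,F(x)^2\;,
\label{eq-upper}
\\
(x+\tfrac12)\,G(x)^2 & \;\leq\;F(x)^2-\tfrac15\;.
\label{eq-lower}
\end{align}
}

\noindent {\bf Proof.} The commutator bound follows by the usual Fourier argument, {\it cf.}\
\cite[Lemma~10.15]{GVF}. The function $-G'$ is a triangle of height one over $[0,2]$. Thus
$G'(x)=-\int_\RM e^{it(x-1)}p(t)\,dt$, where $p(t)=\frac{1-\cos t}{\pi t^2}$ is Fej\'er's
probability density. As $G(x)-G(y)=(x-y)\int_0^1G'(sx+(1-s)y)\,ds$, comparing matrix elements
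in an orthonormal eigenbasis of $D$ shows
$$
[G(D),A]
\;=\;
-\int_\RM dt\;p(t)\,e^{-it}\int_0^1 ds\;e^{istD}\,[D,A]\,e^{i(1-s)tD}
\;,
$$
with weakly convergent integrals. The r.h.s.\ has norm at most $\|[D,A]\|$. For $F$, replace
$D$ by $-D$.

Both scalar inequalities are consequences of
\begin{equation}
\label{eq-scalar}
(\tfrac74-x)\,F(x)\;\leq\;2\,G(x)
\;.
\end{equation}
To check this, note that for $|x|\geq 2$ the l.h.s.\ is not positive. On $[0,1]$ and $[1,2]$,
the r.h.s.\ exceeds the l.h.s.\ by $\frac14+x(1-x)$ and $(x-\frac32)^2$ respectively. On
$[-2,0]$ the r.h.s.\ equals $2$, while the l.h.s.\ is at most $\frac{15}{4}\cdot\frac12$ on
$[-2,-1]$ and at most $(2+x^2)(1-\frac12x^2)\leq 2$ on $[-1,0]$.

Multiplying \eqref{eq-scalar} by $F(x)$ gives \eqref{eq-upper}. Taking \eqref{eq-scalar} at
$-x$ and multiplying by $G(x)$ gives the first inequality in
$$
(x+\tfrac12)\,G(x)^2\;\leq\;2\,F(x)\,G(x)-\tfrac54\,G(x)^2\;\leq\;F(x)^2-\tfrac15
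\;.
$$
In the second one, the two sides differ by $\frac54(G(x)-\frac45)^2$ for $x\geq 0$, where
$F(x)=1$, and by $(F(x)-1)^2+\frac1{20}$ for $x\leq 0$, where $G(x)=1$.
\hfill $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of gap and signature formula via min-max}
\label{sec-proof}

Passing from $(A,D,\kappa,\rho)$ to $(A/g,\,\kappa D/g,\,1,\,\kappa\rho/g)$ divides the
localizer by $g$ and changes neither $\Hh_\rho$ nor the index. Hence one may assume
$g=\kappa=1$, so that
$$
\|A\psi\|\;\geq\;\|\psi\|\;\;\mbox{ for all }\psi\in\Hh\;,
\qquad
\epsilon\;=\;\|[D,A]\|\;\leq\;\tfrac1{10}\;,
\qquad
\rho\;\geq\;2\;.
$$
Let us abbreviate $L=L_{1,\rho}$.

\vspace{.2cm}

\noindent {\it The dimension of $\Vv$.} Set $P=\chi(D>\rho)$ and $\Hh_+=\Ran(P)$. Since $\Pi-P$
has finite rank, the compression $A_+$ of $A$ to $\Hh_+$ is Fredholm with index $\Ind(T)$. The
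space $\Vv$ in \eqref{eq-V} is the kernel of
$$
PA\;:\;\Hh_\rho\oplus\Hh_+\;\to\;\Hh_+
\;.
$$
This map is a finite rank perturbation of the row matrix $(0\;\;A_+)$, which has the same range
as $A_+$ and has kernel $\Hh_\rho\oplus\Ker(A_+)$. Its index is therefore $N+\Ind(T)$, and so
\begin{equation}
\label{eq-dim}
\dim(\Vv)\;\geq\;N+\Ind(T)
\;.
\end{equation}

\vspace{.1cm}

\noindent {\it The form estimate.} To $\phi\in\Vv$ associate the trial vector
$$
v\;=\;\begin{pmatrix} u \\ w \end{pmatrix}
\;=\;\begin{pmatrix} F(D)\,A\phi \\ G(D)\,\phi \end{pmatrix}
\;.
$$
With respect to $D$, the vector $A\phi$ has no component above $\rho$, and $F$ vanishes below
$-\rho$. Thus $u\in\Hh_\rho$. Likewise $\phi$ has no component below $-\rho$, and $G$ vanishes
above $\rho$, so that $w\in\Hh_\rho$. Hence $v\in\Hh_\rho\oplus\Hh_\rho$ and
$$
\langle v,Lv\rangle
\;=\;
\langle u,Du\rangle+2\,\Rea\,\langle u,Aw\rangle-\langle w,Dw\rangle
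\;.
$$
Now let $\|\phi\|=1$. By the Lemma, $\|Aw-G(D)A\phi\|\leq\epsilon$. Integrating
\eqref{eq-upper} against the spectral measure of $A\phi$ therefore yields
$$
\langle u,Du\rangle+2\,\Rea\,\langle u,Aw\rangle
\;\geq\;
\langle u,Du\rangle+2\,\langle u,G(D)A\phi\rangle-2\,\epsilon\,\|u\|
\;\geq\;
\tfrac74\,\|u\|^2-2\,\epsilon\,\|u\|
\;.
$$
Again by the Lemma, $\|F(D)\phi\|\leq\|AF(D)\phi\|\leq\|u\|+\epsilon$. Integrating
\eqref{eq-lower} against the spectral measure of $\phi$ therefore yields
$$
\langle w,Dw\rangle+\tfrac12\,\|w\|^2
\;\leq\;
\|F(D)\phi\|^2-\tfrac15
\;\leq\;
(\|u\|+\epsilon)^2-\tfrac15
\;.
$$
Combining the two bounds,
\begin{align*}
\langle v,Lv\rangle-\tfrac12\,\|v\|^2
& \;\geq\;
\tfrac54\,\|u\|^2-2\,\epsilon\,\|u\|-(\|u\|+\epsilon)^2+\tfrac15
\\
& \;=\;
\big(\tfrac12\,\|u\|-4\,\epsilon\big)^2+\tfrac15-17\,\epsilon^2
\;>\;0
\;.
\end{align*}
In particular $v\neq 0$. So the linear map $\phi\mapsto v$ is injective on $\Vv$, and
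$L-\frac12\one$ is positive definite on its range. By \eqref{eq-dim} and the min-max principle,
$L$ has at least $N+\Ind(T)$ eigenvalues larger than $\frac12$.

\vspace{.2cm}

\noindent {\it The symmetry.} The adjoint $A^*$ satisfies the same hypotheses as $A$, because
$\|(A^*)^{-1}\|=\|A^{-1}\|$ and $[D,A^*]=-[D,A]^*$. Its Toeplitz operator is $T^*$, of index
$-\Ind(T)$. Its localizer is unitarily equivalent to $-L$:
$$
\begin{pmatrix} D_\rho & A_\rho^* \\ A_\rho & -D_\rho \end{pmatrix}
\;=\;
-\begin{pmatrix} 0 & \one \\ -\one & 0 \end{pmatrix}^*
L
\begin{pmatrix} 0 & \one \\ -\one & 0 \end{pmatrix}
\;.
$$
The above, applied to $A^*$, thus shows that $L$ has at least $N-\Ind(T)$ eigenvalues smaller
than $-\frac12$. The two lower bounds add up to $2N$, which is the size of $L$. Hence both are
equalities and there are no further eigenvalues. This proves the Theorem.
\hfill $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
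\appendix

\section{Review of the standard facts used}

Apart from the spectral theorem and the Fourier transform of a triangle, only the following
facts enter.
\begin{itemize}
\item[{\rm (i)}] (Min-max principle) Let $M$ be a selfadjoint matrix and $\mu\in\RM$. If
$\langle v,Mv\rangle>\mu\|v\|^2$ for all $v\neq 0$ in a subspace of dimension $k$, then $M$ has
at least $k$ eigenvalues larger than $\mu$. Indeed, $\chi(M>\mu)$ is injective on that subspace.
\item[{\rm (ii)}] (Stability of the index) A finite rank perturbation of a Fredholm operator
between two Hilbert spaces is Fredholm and has the same index.
\item[{\rm (iii)}] (Atkinson's theorem) A bounded operator that is invertible modulo compact
operators is Fredholm.
\end{itemize}
The last item is needed only for the well-known fact that $T$ is Fredholm, which can also be
read off from the Lemma. For every $R>0$, the operator $\Pi-F(D/R)$ has finite rank and
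$\|[F(D/R),A]\|\leq R^{-1}\|[D,A]\|$. Hence $[\Pi,A]$ is a norm limit of finite rank operators,
and $\Pi A^{-1}\Pi+(\one-\Pi)$ is an inverse of $T$ modulo compact operators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
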